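# The exact complexity of boundedness and coverability for one-dimensional pushdown vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux, Sutre and Totzke proved that boundedness of prefix-closed one-dimensional grammar-controlled vector addition systems is in EXPTIME. This problem is equivalent to counter-boundedness of one-dimensional pushdown vector addition systems. We prove that it is PSPACE-complete. We also show that, without the prefix-closure assumption, boundedness is coNEXPTIME-complete and coverability is NEXPTIME-complete. Coverability was previously known to be PSPACE-hard and in EXPSPACE.

## 1. Introduction

A *1-GVAS* is a context-free grammar whose terminals are integers, together with an initial value $c_0\in\mathbb N$. Numbers are written in binary, and $S$ denotes the start symbol.

The *effect* $\mathrm{eff}(z)$ of a terminal word $z$ is the sum of its letters. The word is *executable from* $c$ if $c+\mathrm{eff}(z')\ge0$ for every prefix $z'$ of $z$. It *covers $d$ from $c$* if, in addition, $c+\mathrm{eff}(z)\ge d$.

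The *reachability set* consists of the values $c_0+\mathrm{eff}(z)$ for $z\in L(S)$ executable from $c_0$. *Boundedness* asks whether this set is finite, *coverability* whether it contains a value at least $d$, and *reachability* whether it contains $d$. The system is *prefix-closed* if $L(S)$ is.

A *1-PVAS* is a pushdown automaton with one nonnegative counter and no zero tests. It is *bounded* if it reaches finitely many configurations, and *counter-bounded* if it reaches finitely many counter values. The following polynomial-time reductions are known.

- Counter-boundedness of 1-PVAS is inter-reducible with boundedness of prefix-closed 1-GVAS [1].
- Boundedness of 1-PVAS reduces to counter-boundedness of 1-PVAS [1].
- The coverability problems of the two models are inter-reducible, as are their reachability problems [2, 4].

### Previous results

The main theorem of [1] puts boundedness of prefix-closed 1-GVAS in EXPTIME. The same authors proved that coverability is decidable, with an EXPSPACE bound [2]. That bound is still the one used in recent work [4, 6]. Englert et al. [3] proved that coverability is PSPACE-hard, even for acyclic systems.

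Reachability is decidable in dimension one [4] and in every dimension [5]. In dimension one, its best known lower bound is PSPACE-hardness [4].

### New results

**Theorem A.** *Boundedness of prefix-closed 1-GVAS is PSPACE-complete. So are counter-boundedness and boundedness of 1-PVAS.*

**Theorem B.** *Boundedness of arbitrary 1-GVAS is coNEXPTIME-complete.*

**Theorem C.** *Coverability for 1-GVAS and 1-PVAS is NEXPTIME-complete. Reachability for these models is NEXPTIME-hard.*

The new part of Theorem A is the upper bound. Its lower bound is essentially that of [3], and we include a short proof. In Theorems B and C both the upper and the lower bounds are new.

There are two main new arguments. Section 3 gives a halving argument that bounds the *length* of witnesses by a single exponential, whereas [1] bounds the *height* of their parse trees. Section 6 stores an exponentially long, two-way, read-only tape in the counter by means of approximate multiplication.

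We reuse several ideas. Labelled parse trees, the two kinds of pump, and growth ratios come from [1, 2], and Section 7 refines the procedure of [2]. Two devices come from Czerwiński et al. [7]: checking a chain of weak multiplications against their product, and using exponentially long products of fractions whose value has a short description.

## 2. Preliminaries

For the upper bounds we assume that all rules have the form $X\to YZ$ or $X\to a$ with $a\in\{-1,0,1\}$, and that every nonterminal is productive. This form is obtained in polynomial time by writing terminals in unary with doubling nonterminals and padding with zeros.

Let $n$ be the number of nonterminals, and put
$$E=2^n,\qquad P=5nE^2 .$$
Let $\sigma_X(c)\in\mathbb N\cup\{\pm\infty\}$ be the supremum of the values that words of $L(X)$ reach from $c$. Then $\sigma_X(c+1)\ge\sigma_X(c)+1$.

Nodes of parse trees are labelled by nonterminals, and leaves are the nodes that use a rule $X\to a$. We write $\mathrm{len}(p)$ for the length of the yield of a node $p$.

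A *cycle* is a pair $(p,q)$ of equally labelled nodes with $p$ a proper ancestor of $q$. It factors the yield of the tree as $xuwvy$, where $w$ is the yield of $q$ and $uwv$ is the yield of $p$. *Contracting* the cycle replaces the subtree at $p$ by the subtree at $q$, which deletes $u$ and $v$. The cycle is *ascending* if $\mathrm{eff}(u)>0$.

A tree without cycles has at most $E/2$ leaves. So every $L(X)$ contains a word of length at most $E/2$.

**Lemma 1** (cf. [1]). *Let $\alpha$ be a word of at most $n$ nonterminals and let $t\in\{0,1\}$. If $L(\alpha)$ contains a word of effect at least $t$, it contains one of length at most $P$.*

*Proof.* Take a parse forest of a shortest such word. If it has no cycle, we are done. Otherwise take a cycle $(p,q)$ with $p$ as deep as possible. Then $\mathrm{len}(p)\le E$, and $\mathrm{eff}(uv)\ge1$ by minimality.

Some forest for $\alpha$ with at most $2nE$ leaves contains the label of $p$: reach that label by a shortest path, and complete everything with shortest words. Insert $2nE+1$ copies of the cycle into this forest. The resulting word has positive effect and length at most $P$. ∎

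Now let $z=a_1\cdots a_m$ be a shortest word of $L(S)$ that covers $d$ from $c$, and fix a parse tree for it. Let $r_i$ be the least value from which $a_{i+1}\cdots a_m$ covers $d$. Thus
$$r_m=d,\qquad r_{i-1}=\max(0,r_i-a_i),\qquad r_0\le c .$$
Each factor $a_{i+1}\cdots a_j$ covers $r_j$ from $r_i$. If this factor is the yield of $p$, put $\mathrm{in}(p)=r_i$ and $\mathrm{out}(p)=r_j$. Minimality of $z$ gives:

> **(Min)** If $p$ is labelled $X$, no word of $L(X)$ shorter than $\mathrm{len}(p)$ covers $\mathrm{out}(p)$ from $\mathrm{in}(p)$.

Call a cycle *rising* if $\mathrm{in}(q)>\mathrm{in}(p)$. Every cycle satisfies
$$\mathrm{eff}(u)\ge \mathrm{in}(q)-\mathrm{in}(p),\tag{1}$$
so rising cycles are ascending.

**Lemma 2** (cf. [2]). *Let $B=d+(n+1)E$.*

*(a) A cycle $(p,q)$ that is not rising has $\mathrm{out}(q)<\mathrm{out}(p)$.*

*(b) If no two proper ancestors of a node $t$ form a rising cycle, then $\mathrm{in}(t),\mathrm{out}(t)\le B$.*

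*Proof.* (a) Otherwise the yield of $q$ contradicts (Min) at $p$.

(b) Every node satisfies $\mathrm{in}(p)\le\mathrm{out}(p)+E$. This is immediate if $\mathrm{len}(p)\le E$. If $\mathrm{len}(p)>E$ and the inequality failed, a shortest word for the label of $p$ would contradict (Min).

It follows that $\mathrm{out}$ increases by at most $E$ from a node to a child. By (a), on the path from the root to $t$, the running maximum of $\mathrm{out}$ can increase only at the first occurrence of a label or at $t$ itself. It therefore increases at most $n$ times. Hence $\mathrm{out}(t)\le d+nE$ and $\mathrm{in}(t)\le B$. ∎

## 3. Covering words without ascending cycles are short

**Lemma 3.** *Let $z$ be a shortest word of $L(S)$ that covers $d$ from $c$. If $z$ has a parse tree with no ascending cycle, then*
$$|z|\le 2^{O((n+\log(d+1))^2)}.$$

*Proof.* By Lemma 2, all in-values and out-values are at most $B$, and every branch has at most $H=n(B+1)$ nodes.

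Define the *cost* of a cycle as $-\mathrm{eff}(u)$. By (1), all costs lie in $[0,B]$. Every cycle has $\mathrm{eff}(uv)\ge1$, since otherwise contracting it would give a shorter covering word.

For integers $m\ge2$ and $\kappa$, consider the statement

> $\mathcal P(m,\kappa)$: the subtree of every node with $\mathrm{len}\ge m$ contains a cycle of cost at most $\kappa$.

The statement $\mathcal P(E,B)$ holds. Put $F=2BH\cdot16^n$. We prove that, for $\kappa\ge0$,
$$\mathcal P(m,\kappa)\ \Longrightarrow\ \mathcal P(Fm,\lceil\kappa/2\rceil-1).\tag{2}$$
After $O(\log B)$ applications of (2), the cost bound becomes $-1$. No cycle has negative cost, so $|z|<E\cdot F^{O(\log B)}$, which is the claimed bound.

To prove (2), assume $\mathcal P(m,\kappa)$ and put $m'=2BHm$.

*Step 1: many disjoint cycles.* Let $\mathrm{len}(p)\ge m'$, and call a node *big* if its length is at least $m$. Suppose the subtree of $p$ has $k$ big nodes with no big child. Then it has at most $kH$ big nodes. Every leaf lies in the subtree of a non-big child of a big node, so $\mathrm{len}(p)<2kHm$. Thus $k>B$. By $\mathcal P(m,\kappa)$, the subtree of $p$ contains $B$ cycles of cost at most $\kappa$ whose factors $uwv$ are pairwise disjoint.

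*Step 2: doubling these cycles.* Suppose such a factor $uwv$ is executable from $e$. We claim that $uuwvv$ is executable from $e+\kappa$. After the first $u$, the counter is at least $e$, so $uwv$ can be executed. The counter is then
$$e+\mathrm{eff}(uw)+\kappa+\mathrm{eff}(uv)>e+\mathrm{eff}(uw),$$
so the last $v$ can be executed too. The surplus over the original run has grown from $\kappa$ to at least $\kappa+1$.

Double all $B$ cycles. The resulting word has length at most $2\,\mathrm{len}(p)$ and covers $B$ from $\mathrm{in}(p)+\kappa$. All out-values are at most $B$. So, by (Min), every node $p'$ with the same label as $p$ and with $\mathrm{len}(p')>2\,\mathrm{len}(p)$ satisfies
$$\mathrm{in}(p')<\mathrm{in}(p)+\kappa.\tag{3}$$

*Step 3: a cheaper cycle.* Start at a node of length at least $Fm=4^{2n}m'$, and repeatedly descend to a longest child. For $0\le i\le2n$, select the last node on this path of length at least $4^im'$. Its length is less than $2\cdot4^im'$.

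Three of the $2n+1$ selected nodes have the same label. Call them $p_1,p_2,p_3$ from top to bottom. Then $\mathrm{len}(p_3)\ge m'$ and $\mathrm{len}(p_1)>2\,\mathrm{len}(p_3)$. By (1) and (3), the costs of $(p_1,p_2)$ and $(p_2,p_3)$ sum to at most $\mathrm{in}(p_1)-\mathrm{in}(p_3)<\kappa$. One of them is therefore less than $\kappa/2$. This proves (2). ∎

The lemma also applies to $L(\alpha)$ for a word $\alpha$ of at most $n$ nonterminals: add at most $n$ nonrecursive nonterminals that generate $\alpha$.

## 4. Certificates of unboundedness

Consider a cycle in a parse tree with root $S$, with factorisation $xuwvy$. It is

- a *left pump* if $xu$ is executable from $c_0$ and $\mathrm{eff}(u)>0$;
- a *right pump* if $xuwv$ is executable from $c_0$, $\mathrm{eff}(u)=0$ and $\mathrm{eff}(v)>0$.

A *frame* consists of derivations $S\Rightarrow^*\gamma X\gamma'$ and $X\Rightarrow^+\alpha X\beta$, each using at most $n$ binary rules and no other rules. There are two kinds of certificate.

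- A *left certificate at $X$* consists of a frame, a number $c\le P$, a word $x\in L(\gamma)$ covering $c$ from $c_0$, and a word $u\in L(\alpha)$ covering $c+1$ from $c$.
- A *right certificate* consists of a frame, numbers $c\le P+E$ and $d\le P$, and four words:
  - $x\in L(\gamma)$ covering $c$ from $c_0$;
  - $u\in L(\alpha)$ covering $c$ from $c$;
  - $w\in L(X)$ covering $d$ from $c$;
  - $v\in L(\beta)$ covering $d+1$ from $d$.

The words $xu^j$ in the first case, and $xu^jwv^j$ in the second, are executable prefixes of words of $L(S)$. Their final values tend to infinity. In the second case one fixed word of $L(\gamma')$ completes all of them, so a right certificate implies $\sigma_S(c_0)=\infty$.

Call a set $W$ of nonterminals *admissible* if it has two properties:

- every nonterminal that derives a form containing a member of $W$ is itself in $W$;
- $\sigma_Y(c)<\infty$ for all $Y\notin W$ and all $c$.

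The set of all nonterminals is admissible.

**Lemma 4.** *Let $W$ be admissible.*

*(a) If there is a left pump with label in $W$, there is a left certificate at a member of $W$ whose length $|xu|$ is no greater than that of the pump.*

*(b) If there is no such left pump and $\sigma_S(c_0)=\infty$, there is a right certificate.*

*Proof.* Order pumps $(p,q)$ first by the depth of $q$ and then by the distance from $p$ to $q$. Call the path from the root to $p$ the *stem*, and the path from $p$ to $q$ the *loop*. If the pump has its label in $W$, all labels on these paths are in $W$.

(a) Take a least left pump among those with label in $W$ and no greater $|xu|$. Suppose another cycle, with side words $u',v'$, lies on its stem or on its loop. If $\mathrm{eff}(u')>0$, that cycle is a smaller left pump. Otherwise contracting it gives a smaller left pump. So stem and loop have at most $n$ edges each, and they define a frame.

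Put $c=\min(c_0+\mathrm{eff}(x),P)$. If $u$ is executable from $c$, we have a certificate. Otherwise $c=P<|u|$, and Lemma 1 supplies a shorter replacement for $u$.

(b) We first find a right pump. For every $m$, take a parse tree of a shortest word covering $m$ from $c_0$. In these trees, every cycle with label in $W$ has $\mathrm{eff}(u)\le0$. If one has $\mathrm{eff}(u)=0$, minimality gives $\mathrm{eff}(v)>0$, so it is a right pump.

Suppose instead that all these cycles have $\mathrm{eff}(u)<0$. Record each tree in depth-first, left-to-right order. At a node labelled in $W$, record the rule used. At any other node, record the counter value after its yield and skip its subtree.

A partial record determines the next label and the current counter value, so it has finitely many one-step extensions. A complete record determines the final value, so there are infinitely many records. By König's lemma, there is an infinite sequence all of whose finite prefixes are partial records. It describes an infinite binary tree, which has an infinite branch. On that branch some label in $W$ occurs infinitely often, with strictly decreasing counter values on entry. This is impossible.

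Now take a least right pump with label in $W$. Suppose another cycle, with side words $u',v'$, lies on its stem or on its loop. Then $\mathrm{eff}(u')\le0$, and every case is contradictory.

- On the stem, contracting it gives a smaller right pump.
- On the loop with $\mathrm{eff}(u')<0$, contracting it gives a left pump.
- On the loop with $\mathrm{eff}(u')=0$ and $\mathrm{eff}(v')>0$, it is itself a smaller right pump.
- On the loop with $\mathrm{eff}(u')=0$ and $\mathrm{eff}(v')\le0$, contracting it gives a smaller right pump.

So the pump defines a frame. Put $c^*=c_0+\mathrm{eff}(x)$ and $d^*=c^*+\mathrm{eff}(w)$. Let $c=\min(c^*,P+E)$ and $d=\min(d^*,P)$.

If $d<d^*$, replace $v$ using Lemma 1 with $t=1$. If $c<c^*$, replace $u$ using Lemma 1 with $t=0$, and replace $w$ by a shortest word of $L(X)$. The result is a right certificate. ∎

## 5. Proof of Theorem A

### Upper bound

Put the given prefix-closed system into normal form. The new language need not be prefix-closed. However, the new intermediate counter values occur only while an original terminal is executed in unary. Each is at most some value in the original reachability set. Hence a bounded system has no certificate.

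Suppose the system is unbounded, so that $\sigma_S(c_0)=\infty$. We claim that it has a certificate whose words have length $2^{O(n^2)}$. Apply Lemma 4 with $W$ the set of all nonterminals.

If a left pump exists, choose a left certificate with $|xu|$ least. Then $x$ and $u$ are shortest words for their covering conditions. Their parse forests have no ascending cycle. Indeed, such a cycle would be a left pump whose word $x'u'$ is a proper prefix of $xu$, and Lemma 4(a) would give a shorter certificate.

If no left pump exists, choose a right certificate whose four words are shortest for their covering conditions. Their forests have no ascending cycle, because such a cycle would be a left pump.

In both cases all targets are at most $P+E$. Lemma 3 proves the claim.

The algorithm guesses the frame, the numbers of the certificate, and the counter values between consecutive nonterminals of the frame. It must then verify $O(n)$ assertions of the form

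> some word of $L(Y)$ of length $m$ leads from $e$ to $e'$,

where $m\le2^{O(n^2)}$. For $m=1$ this is a direct check. For $m>1$, guess a rule $Y\to Y_1Y_2$, a split of $m$, and the intermediate value. Verify the shorter part recursively. Then replace the current assertion by the assertion for the other part.

The recursion depth is $O(n^2)$, and all counter values are at most $c_0+2^{O(n^2)}$. So unboundedness is in nondeterministic polynomial space. By Savitch's theorem, boundedness is in PSPACE. The reductions of [1] give the same bound for the two 1-PVAS problems.

### Lower bound

A *subset-sum game* has $k$ moves. In move $i$ a designated player, $\exists$ or $\forall$, picks one of two given natural numbers $a_i,b_i$. Player $\exists$ wins if the total equals a given number $t$. Deciding the winner is PSPACE-hard [9].

Let $M=2^m-1$ be at least $t$ and at least every possible total. Let $N_i=2^{f_i}$, where $f_i$ counts the $\forall$-moves among $i,\dots,k$. Put $d=N_1(kM+1)$ and $K=d+1$. Take the rules
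$$\begin{aligned}
J_0&\to\varepsilon, \qquad J_{i+1}\to J_i\mid(-K2^i)\,J_i\,((K+1)2^i),\\
Y_{k+1}&\to J_m\mid(-Kt)\,(Kt+t+1),\\
O_{i,e}&\to(Ke)\,Y_{i+1}\,(-Ke)\,(N_{i+1}(M-e))\qquad(e\in\{a_i,b_i\}).
\end{aligned}$$
Add $Y_i\to O_{i,a_i}\mid O_{i,b_i}$ for each $\exists$-move, and $Y_i\to O_{i,a_i}O_{i,b_i}$ for each $\forall$-move.

A derivation from $Y_1$ chooses a strategy for $\exists$ and visits its $N_1$ plays. Start from 0 and write the counter as $Ks+r$, where $s$ is the total of the current partial play.

The last terminals of the $O$-rules contribute to $r$, in all, $kM-s$ for each play of total $s$. While $r<K$, the most that $Y_{k+1}$ can add at such a play is $s+1$ if $s=t$, and $s$ otherwise. All contributions are nonnegative, so by induction along the run $r\le d<K$. The best final value for the strategy is therefore $N_1kM$ plus the number of plays it wins. So $Y_1$ covers $d$ from 0 exactly when $\exists$ wins.

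Since $L(Y_1)$ is finite, the prefix closure of $L(Y_1)(-d)(1)^*$ is unbounded exactly when $\exists$ wins. This language has a grammar of polynomial size. It is also the trace language of a polynomial-size 1-PVAS with bounded stack. All three problems are therefore PSPACE-hard. ∎

## 6. The lower bounds of Theorems B and C

The notation of this section is independent of Sections 2–5.

We reduce from the following NEXPTIME-complete tiling problem [10]. The input consists of tiles $\Sigma=\{0,\dots,\ell-1\}$, relations $H,V\subseteq\Sigma^2$, and a number $K\ge2$ in binary. The question is whether the $K\times K$ square can be tiled with tile 0 in its first cell, horizontal neighbours in $H$, and vertical neighbours in $V$.

### 6.1 Tape programs

Let $N=2^k$ be the least power of two with $N\ge K^2$. A *program* is a word over letters $\mathsf L$ and $\mathsf R_s$ for $s\in\Sigma$. It moves a head that starts at position 0. The letter $\mathsf L$ moves the head left. The letter $\mathsf R_s$ asserts that the current cell holds $s$, and moves the head right. A program is *consistent* if its assertions about each cell agree.

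Define the languages
$$\mathsf R=\bigcup_s\mathsf R_s,\qquad
\mathsf H=\bigcup_{(s,s')\in H}\mathsf R_s\mathsf R_{s'}\mathsf L,\qquad
\mathsf V=\bigcup_{(s,s')\in V}\mathsf R_s\mathsf R^{K-1}\mathsf R_{s'}\mathsf L^K,$$
$$\Pi=\mathsf R_0\mathsf L\,(\mathsf H^{K-1}\mathsf R)^K\,\mathsf L^{K^2}\,\mathsf V^{K^2-K}\,\mathsf L^{K^2-K}.$$
Every program in $\Pi$ keeps the head in $[0,N]$ and returns it to 0. Reading the tape row by row, we see that a tiling exists exactly when $\Pi$ contains a consistent program.

By repeated squaring, $\Pi$ has a polynomial-size grammar of the following form. Its nonterminals are $A_1,\dots,A_h$, and $A_h$ is the start symbol. Give $A_j$ the *index* $j$ and each letter the index 0. Every rule for $A_j$ has one or two symbols on its right side, all of smaller index.

### 6.2 Approximate multiplication

**Lemma 5.** *Given rationals $\lambda\ge1$ and $\eta>0$, and $s\in\Sigma$, one can construct in polynomial time a nonterminal $\langle\lambda,s\rangle$ with the following properties.*

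*(a) If it leads from $x$ to $x'$, then $x'\le\lambda x+\eta$. If moreover $x\not\equiv s\pmod\ell$, then $x'\le\lambda x+\eta-(\lambda-1)$.*

*(b) For all sufficiently large $x\equiv s\pmod\ell$, it can lead from $x$ to every integer $x'$ with $|x'-\lambda x|\le\eta$.*

*Proof.* Write $\lambda\ell=P/Q$ in lowest terms, and put $e=\lfloor Q(\lambda s+\eta)\rfloor$. Use the extended Euclidean algorithm to find natural numbers with
$$Pz_1-Qz_1'=1,\qquad Pz_2-Qz_2'=-e .$$
The rules of $Z=\langle\lambda,s\rangle$ are
$$Z\to(-\ell Q)\,Z\,(P)\ \mid\ (-\ell z_1)\,Z\,(z_1')\ \mid\ (-s-\ell z_2)\,(z_2').$$

(a) A word of $Z$ first subtracts a total $r\equiv s\pmod\ell$, and then adds at most $\lambda r+\eta$. Executability gives $r\le x$. Hence
$$x'\le\lambda x+\eta-(\lambda-1)(x-r),$$
and $x-r\ge1$ if $x\not\equiv s\pmod\ell$.

(b) Write $x=s+\ell z$ and put $f=Pz-Qx'+e$. The number $Pz-Qx'=Q(\lambda x-x'-\lambda s)$ is an integer, so $0\le f\le2Q\eta$. The integer vector
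$$(z,x')-f\,(z_1,z_1')-(z_2,z_2')$$
is orthogonal to $(P,-Q)$. It therefore equals $j(Q,P)$ for an integer $j$, and $j\ge0$ when $x$ is large. Use the first rule $j$ times, the second $f$ times, and then the third. The counter falls to 0 and then rises to $x'$. ∎

Let $\langle\lambda\rangle$ be the union of the $\langle\lambda,s\rangle$ over all $s$. We call both kinds of nonterminal *gadgets* of *ratio* $\lambda$.

### 6.3 The construction

Put $D=\ell3^h+1$ and
$$\rho_j=1+\ell3^j/D\qquad(0\le j\le h).$$
Then $\rho_{j-1}^2\le\rho_j\le2$, and both $D$ and $D\rho_j$ are integers congruent to 1 modulo $\ell$. Put
$$a=D^{h+1},\quad b=a\rho_h,\quad T=2^{h+1}N,\quad
\eta=\frac1{16aT},\quad\theta=\frac{\eta}{6a},\quad\epsilon=\frac1{2\cdot8^kD}.$$
All gadgets use this value of $\eta$.

Let $\pi_0,\dots,\pi_k$ be the first $k+1$ primes, and let $\pi$ be their product. Let $M$ be least with $2^M\ge\max(\pi/\epsilon,\ell/\theta)$. For $0\le t\le k$, choose
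$$g_t=p_t/\pi_t^M\in[\,1+8^t\epsilon,\ 1+2\cdot8^t\epsilon\,]
\qquad\text{with }p_t\equiv1\pmod\pi .$$
This is possible because the interval for $p_t$ has length at least $\pi$. We have $g_{t-1}^2\le g_t$ and $g_k\le\rho_0$. Write $g=g_0$. All these numbers can be computed in polynomial time.

Define the following sequence of $N$ gadgets:
$$C=\langle g_1/g_0^2\rangle^{N/2}\,\langle g_2/g_1^2\rangle^{N/4}\cdots\langle g_k/g_{k-1}^2\rangle\,\langle\rho_0/g_k\rangle .$$
Its ratios are at least 1, and their product is $\rho_0/g^N$.

Transform the grammar for $\Pi$ as follows.

1. Replace $\mathsf R_s$ by $\langle g\rho_0,s\rangle$.
2. Replace $\mathsf L$ by a nonterminal generating the sequences $\langle g\rangle^{N-i}C\langle g\rangle^{i-1}$ for $1\le i\le N$. Each has ratio product $\rho_0/g$. A suitable nonterminal is $C_k$, where $C_0\to C$ and $C_{t+1}\to\langle g\rangle^{2^t}C_t\mid C_t\langle g\rangle^{2^t}$.
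3. To each rule for $A_j$, append the *correction* $\langle\rho_j/\mu\rangle$. Here $\mu$ is the product of the $\rho_i$ over the indices $i$ of the symbols on the original right side. Note that $\mu\le\rho_{j-1}^2\le\rho_j$.
4. Add the start rules $S\to(a)\,S\,(-b)\mid A_h$, and take the initial value 0.

Powers are again generated by repeated squaring, so the 1-GVAS has polynomial size.

Fix a derivation from $A_h$. Its underlying program tree has at most $2^h$ letters and fewer than $2^h$ inner nodes. Each letter gives at most $2N-1$ gadgets, so there are at most $T$ gadgets in total.

By induction, a subtree of index $j$ that moves the head by $i$ has ratio product $\rho_jg^i$. So the product of all ratios is $\rho_h=b/a$, and every partial product lies in $[1,2]$.

A *boundary* is a moment just before or just after the simulation of a letter or a correction. We claim that at a boundary with head position $i$, the product $\Lambda$ of the ratios so far satisfies
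$$a\Lambda=m\,g^i\quad\text{for an integer } m \text{ with }1\le m\le2a,\quad m\equiv1\pmod\ell.\tag{4}$$
Indeed, $m/a$ is the product of the numbers $\rho_j$ of the maximal completed subtrees of the program tree. There are at most $h+1$ such subtrees, which gives integrality and the congruence. Also, $m$ never decreases from one boundary to the next, and it ends at $b\le2a$.

We now show that some word of $L(S)$ is executable from 0 exactly when a tiling exists.

### 6.4 An executable word gives a tiling

Suppose the first start rule is used $y$ times. Let $x_0,\dots,x_\tau$ be the counter values between gadgets. Then $\tau\le T$, $x_0=ay$ and $x_\tau\ge by$.

Let $\Lambda_j$ be the product of the first $j$ ratios, and put $e_j=x_j/\Lambda_j-ay$. Then $e_0=0$ and $e_\tau\ge0$. Lemma 5(a) gives $e_j\le e_{j-1}+\eta$. It follows that $|e_j|\le T\eta$ for all $j$, and so
$$|x_j-a\Lambda_jy|\le2T\eta=\frac1{8a}.\tag{5}$$

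Suppose the gadget for some $\mathsf R_s$ were entered with a value not congruent to $s$. Its ratio exceeds 1 by at least $1/D$. Lemma 5(a) would then give $e_\tau\le T\eta-1/(2D)<0$. So every assertion equals the residue modulo $\ell$ of the counter when the assertion is made.

Take two assertions about the same cell $i$, made at counter values $x$ and $x'$. Let $m,m'$ be the corresponding integers in (4). By (5), $x$ is within $1/(8a)$ of $mg^iy$, and $x'$ is within $1/(8a)$ of $m'g^iy$. Hence
$$|m'x-mx'|\le\frac{m+m'}{8a}<1 .$$
Thus $m'x=mx'$. Since $m\equiv m'\equiv1$, we get $x\equiv x'\pmod\ell$. The program is consistent, so a tiling exists.

### 6.5 A tiling gives an executable word

Let $u_j$, for $0\le j\le2N-1$, be the product of the first $j$ ratios in $\langle g\rangle^NC$. Thus $u_j=g^j$ for $j\le N$, and $u_{2N-1}=g_k$.

**Lemma 6.** *For any $w_0,\dots,w_{2N-1}\in\Sigma$, there are arbitrarily large integers $y$, and integers $y_j$ with $y_0=y$, such that*
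$$|u_jy-y_j|\le\theta\quad\text{and}\quad y_j\equiv w_j\pmod\ell\qquad(0\le j<2N).$$

*Proof.* Start with $y=w_0$, and suppose the conditions hold for all indices below $j$. Let $\Delta$ be the least common denominator of $u_0,\dots,u_{j-1}$. Adding a multiple of $\ell\Delta$ to $y$ preserves these conditions.

The $j$-th ratio is either $g_0$, in which case put $t=0$, or $g_t/g_{t-1}^2$ for some $t\ge1$. The $\pi_t$-adic valuations of $u_0,\dots,u_j$ are zero until this ratio is first used, and then they fall by $M$ at each step. So the reduced denominator of $\Delta u_j$ is divisible by $\pi_t^M$.

The nonnegative multiples of $\ell\Delta u_j$ therefore form at least $\pi_t^M$ equally spaced points of $\mathbb R/\ell\mathbb Z$. Adding a suitable multiple of $\ell\Delta$ to $y$ brings $u_jy$ within $\ell/\pi_t^M\le\theta$ of $w_j$ modulo $\ell$.

Finally, make $y$ large by adding multiples of $\ell$ times a common denominator of all the $u_j$. ∎

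Take a consistent program in $\Pi$. Apply Lemma 6 to its tape, padded with zeros. We construct a run in which the counter, between gadgets, always has the form $my_j$. Call this *state* $(m,j)$.

Use the first start rule $y$ times to reach state $(a,0)$. At each boundary the run will be in the state $(m,i)$ given by (4).

- For $\mathsf R_s$, go from $(m,i)$ to $(m\rho_0,i+1)$. The residue is correct, because $my_i\equiv w_i=s\pmod\ell$.
- For a correction of ratio $\lambda$, go from $(m,i)$ to $(m\lambda,i)$.
- For $\mathsf L$ at position $i$, choose the sequence $\langle g\rangle^{N-i}C\langle g\rangle^{i-1}$ and pass through the states
$$(m,i),(m,i+1),\dots,(m,2N-1),(m\rho_0,0),\dots,(m\rho_0,i-1).$$

By (4), all first components are integers at most $2a$. Each gadget of ratio $\lambda$ is asked to go from some $(m,j)$ to some $(m',j')$ with $m'u_{j'}=\lambda mu_j$. Therefore
$$|m'y_{j'}-\lambda my_j|\le(m'+\lambda m)\theta\le6a\theta=\eta .$$
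By Lemma 5(b), all these steps are possible when $y$ is large enough. The last state is $(b,0)$. Its counter value $by$ pays for the $y$ final decrements.

### 6.6 Consequences

We have shown that covering 0 from 0 is NEXPTIME-hard. The same question reduces to reachability of 0 for the language $L(S)(-1)^*$, and to unboundedness for $L(S)(1)^*$. This proves the lower bounds of Theorems B and C.

No nonterminal in these grammars derives two copies of itself. So the bounds already hold for the *thin* grammars studied in [4, 6].

## 7. The upper bounds of Theorems B and C

We return to the normal form and notation of Section 2.

### 7.1 Wide and narrow nonterminals

Call $X$ *light* if $\delta_X=\sup\{\mathrm{eff}(z):z\in L(X)\}$ is finite, and *heavy* otherwise. In trees of a light nonterminal, all cycles have $\mathrm{eff}(uv)\le0$. So $\delta_X$ is attained by a tree without cycles.

Lightness is decidable in polynomial time. Let $\delta'_Y$ be the greatest effect of a tree for $Y$ with at most $n$ levels. Then $X$ is light exactly when $\delta'_Y\ge\delta'_Z+\delta'_{Z'}$ for every rule $Y\to ZZ'$ reachable from $X$. Necessity follows from the previous paragraph, and sufficiency follows by induction on trees.

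For light $X$ and $c\ge E$, we have $\sigma_X(c)=c+\delta_X$. The remaining values lie in $\{-\infty\}\cup[0,2E]$. They can be computed in exponential time by least fixed-point iteration over the rules.

Call $X$ *wide* if it derives, in zero or more steps, a form containing some $Y$ such that $Y\Rightarrow^+\alpha Y\beta$ with a heavy nonterminal in $\alpha\beta$. Otherwise call $X$ *narrow*. This is decidable by a graph search. The set
$$W=\{X: X\text{ is wide, or }\sigma_X(c)=\infty\text{ for some }c\}$$
is admissible.

**Lemma 7** (cf. [2]). *If $X\in W$, $X\Rightarrow^+uXv$ with $u,v$ terminal words, and $u$ covers $c+1$ from $c$, then $\sigma_X(c)=\infty$.*

*Proof.* The word $u^j$ covers $j$ from $c$. If $\sigma_X(j)=\infty$ for some $j$, the form $u^jXv^j$ proves the claim.

Now suppose $X$ is wide. Put $r(Y)=\liminf_m\sigma_Y(m)/m$, so that $r(Y)\ge1$. If $Y\Rightarrow^*Y_1\cdots Y_k$, then $r(Y)\ge\prod_i r(Y_i)$.

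A heavy $Y$ has a tree with a cycle of positive total effect. Repeating this cycle gives words of length $O(j)$ and effect at least $j-O(1)$. Hence $r(Y)>1$.

A wide nonterminal derives forms with arbitrarily many copies of a heavy one, so $r(X)=\infty$. Since $|v^j|=O(j)$, the forms $u^jXv^j$ reach arbitrarily large values from $c$. ∎

For narrow nonterminals we use a theorem on 2-VASS, which are finite automata with two nonnegative counters and no zero tests.

**Theorem** (Blondin et al. [8, Theorem 1]). *Consider a 2-VASS with $q$ states and updates of absolute value at most $m$. If one configuration reaches another, it does so along a path in a linear path scheme $\alpha_0\beta_1^*\alpha_1\cdots\beta_k^*\alpha_k$ of total length $(q+m)^{O(1)}$. Here the $\alpha_i$ are paths and the $\beta_i$ are closed paths of the automaton.*

**Lemma 8.** *For narrow $X$, both of the following questions are in NEXPTIME: whether $\sigma_X(c)\ge d$ for given $c,d$, and whether $X\in W$.*

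*Proof.* We give a nondeterministic exponential-time procedure that outputs a system of linear equations over $\mathbb N$. A pair $(c,d)$ will extend to a solution of some output exactly when $\sigma_X(c)\ge d$.

First replace the rules of each light $Y$ by the rules $Y\to(-i)(\sigma_Y(i))$, for all $i\le E$ with $\sigma_Y(i)\ne-\infty$. This preserves $\sigma_Y$. By monotonicity, it preserves all the functions $\sigma$. We describe exact runs of the new grammar recursively. For a light nonterminal, guess a rule and write down its constraints.

Let $X$ be heavy and narrow, and let $\mathcal C$ be its strongly connected component in the grammar. If a rule for a member of $\mathcal C$ has a member of $\mathcal C$ on its right side, the other symbol is light. So a tree for $X$ begins with a path in $\mathcal C$ whose side children are light. This path ends with a rule that has no member of $\mathcal C$ on its right side.

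Such paths are the runs of a 2-VASS whose state is the current label, and whose counters are the values before and after the yield of the current node. A left side child using $(-i)(j)$ gives the updates $(-i,0)$ and then $(j,0)$. A right side child gives $(0,-j)$ and then $(0,i)$. This 2-VASS has exponentially many states and updates of absolute value at most $2E$.

Guess a linear path scheme of exponential length, and guess which of its closed paths are used. The runs along it are described by linear constraints on the iteration counts. This is because nonnegativity within a repeated path need only be checked in its first and last iterations. Then guess the final rule, and recurse on its at most two nonterminals.

The recursion has depth at most $n$, so the whole system has exponential size. Require the final value to be at least $d$, and turn inequalities into equations with slack variables. Integer programming is in NP, which settles the first question.

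There are finitely many possible outputs. So $\sigma_X(c)=\infty$ for some $c$ exactly when one output has solutions with a fixed $c$ and unbounded $d$. By Dickson's lemma, this holds exactly when some output is solvable and its homogeneous system has a solution with $c=0$ and $d>0$. This is again an integer programming question. ∎

### 7.2 Coverability

To decide whether $\sigma_S(c_0)\ge d_0$, put $B=d_0+(n+1)E$. We derive triples $(X,c,d)$ with $0\le c,d\le B$, each meaning that $\sigma_X(c)\ge d$.

Guess a set of triples with $X$ narrow, and verify each by Lemma 8. Then close the set under three rules.

1. If $X\to a$ and $d\le c+a$, add $(X,c,d)$.
2. If $X\to YZ$, and $(Y,c,e)$ and $(Z,e,d)$ are present, add $(X,c,d)$.
3. Form a graph on pairs. Each rule $X\to YZ$ gives edges $(X,c)\to(Y,c)$, and edges $(X,c)\to(Z,e)$ whenever $(Y,c,e)$ is present. If $X$ is wide and there is a path from $(X,c)$ to $(X,c')$ with $c<c'$, add $(X,c',d)$ for all $d\le B$.

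Accept if some $(S,c,d_0)$ with $c\le c_0$ is derived. The procedure takes nondeterministic exponential time. Rules 1 and 2 are clearly sound, and rule 3 is sound by Lemma 7.

For completeness, take a shortest covering word and label its tree as in Section 2. Call a node a *stop* if its label is narrow or if it is the lower node of a rising cycle. Consider the nodes that have no stop as a proper ancestor. By Lemma 2(b), their in-values and out-values are at most $B$.

We derive their triples (label, in, out) in left-to-right postorder. Triples of narrow nodes are guessed. Nodes that are not stops use rules 1 and 2. Any remaining node $q$ has a wide label $X$ and belongs to a rising cycle $(p,q)$. The left side children of the path from $p$ to $q$ have already been treated. They give a path from $(X,\mathrm{in}(p))$ to $(X,\mathrm{in}(q))$ in the graph, so rule 3 applies.

The triple of the root is therefore derived. This completes the proof of Theorem C. ∎

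### 7.3 Boundedness

By Lemmas 4 and 7, $\sigma_S(c_0)=\infty$ exactly when there is a right certificate, or a left certificate at a member of $W$.

Guess the kind of certificate, its frame and its numbers. These have polynomial size. The existence of the required words amounts to at most four coverability questions, which are in NEXPTIME by Theorem C. For a left certificate, also verify that $X\in W$, either by checking that $X$ is wide or by Lemma 8.

Hence unboundedness is in NEXPTIME. This completes the proof of Theorem B. ∎

## References

1. J. Leroux, G. Sutre, P. Totzke. On boundedness problems for pushdown vector addition systems. RP 2015. arXiv:1507.07362.
2. J. Leroux, G. Sutre, P. Totzke. On the coverability problem for pushdown vector addition systems in one dimension. ICALP 2015. arXiv:1503.04018.
3. M. Englert, P. Hofman, S. Lasota, R. Lazić, J. Leroux, J. Straszyński. A lower bound for the coverability problem in acyclic pushdown VAS. *Information Processing Letters* 167 (2021), 106079.
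4. C. Bizière, W. Czerwiński. Reachability in one-dimensional pushdown vector addition systems is decidable. STOC 2025. arXiv:2411.02386.
5. R. Guttenberg, E. Keskin, R. Meyer. PVASS reachability is decidable. LICS 2026. arXiv:2504.05015.
6. C. Xue, Y. Fu. On the reachability problem for one-dimensional thin grammar vector addition systems. arXiv:2602.05315, 2026.
7. W. Czerwiński, S. Lasota, R. Lazić, J. Leroux, F. Mazowiecki. Reachability in fixed dimension vector addition systems with states. CONCUR 2020. arXiv:2001.04327.
8. M. Blondin, A. Finkel, S. Göller, C. Haase, P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. LICS 2015. arXiv:1412.4259.
9. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. ICALP 2013.
10. C. H. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994, Chapter 20.
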